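\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Asymptotic directions of infinite geodesics in nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 22E25, 53C22, 20F65}
\keywords{Carnot group, sub-Finsler distance, infinite geodesic, blow-down, word metric}

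\begin{document}

\begin{abstract}
We study geodesic rays of left-invariant sub-Finsler distances on simply connected nilpotent Lie groups. We prove that along every ray some $1$-Lipschitz homomorphism to $\R$ equals the arc length up to a bounded error. It follows that in a Carnot group of any rank and step, with a strictly convex norm, every infinite geodesic has a unique blow-down, which is a line. Hakavuori and Le Donne asked whether the projection of an infinite geodesic is asymptotic to a hyperplane; for sub-Riemannian Carnot groups the answer is yes in rank two and no in every higher rank. We also show that the first result fails for word metrics on lattices.
\end{abstract}
\maketitle

\section{Introduction}

Balogh and Calogero proved in \cite{BC} that the infinite geodesics of a sub-Finsler Heisenberg group with a strictly convex norm are lines. This settled a question from \cite{BFS}, where it arose in the study of isometric embeddings. Hakavuori \cite{Hak} extended the result to all Carnot groups of step two. In higher step it is false: the Engel group \cite{AS} and the jet spaces \cite{BM} contain infinite geodesics that are not lines. These examples are found by integrating the geodesic equations, and they all become straight at infinity.

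It is natural to ask whether every infinite geodesic becomes straight at infinity. The strongest general result that we know is due to Hakavuori and Le Donne \cite[Theorem 1.5]{HL}: in a Carnot group, the horizontal projection of an infinite geodesic is either a geodesic or stays at bounded distance from a hyperplane. For sub-Riemannian groups of rank two this identifies the blow-downs. In higher rank they obtain that \emph{some} blow-down is a line and that every blow-down is a line or an abnormal geodesic. This leaves open whether all blow-downs are lines and whether the blow-down is unique. They also raise the question whether the projection is asymptotic to a hyperplane. In this paper we answer these three questions. We first fix the notation.

Let $G$ be a simply connected nilpotent Lie group with identity $e$ and Lie algebra $\g$. Let $V\subset\g$ be a subspace that generates $\g$, and let $N$ be a norm on $V$. An absolutely continuous curve $\gamma$ is \emph{horizontal} if its \emph{control} $u=\gamma^{-1}\dot\gamma$ takes values in $V$, and its length is $\int N(u)$. The infimum of lengths defines the \emph{sub-Finsler distance} $d$. It is \emph{sub-Riemannian} if $N$ is Euclidean. Left-invariant Riemannian and Finsler metrics correspond to $V=\g$.

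We write $\pi$ both for the projection $\g\to E:=\g/[\g,\g]$ and for the corresponding homomorphism $G\to E$. The latter is $1$-Lipschitz for the norm
\[
|w|=\min\{N(X):\ X\in V,\ \pi(X)=w\}.
\]
If $V$ is the first layer of a stratification, then $G$ is a \emph{Carnot group} of \emph{rank} $\dim V$. In this case $(E,|\cdot|)=(V,N)$, and $G$ carries dilations $\delta_h$.

A map $\gamma:I\to G$ is a \emph{geodesic} if $d(\gamma(t),\gamma(t'))=|t-t'|$ for all $t,t'\in I$. It is a \emph{rough geodesic} if this holds up to a bounded additive error. We speak of a \emph{ray} if $I=[0,\infty)$ and of an \emph{infinite geodesic} if $I=\R$. In a Carnot group, a \emph{blow-down} of $\gamma$ is a locally uniform limit of $t\mapsto\delta_{1/h}(\gamma(0)^{-1}\gamma(ht))$ along a sequence $h\to\infty$.

Our main result needs no assumption on the step, the rank or the norm.

\begin{thm}\label{main}
Let $G$ be a simply connected nilpotent Lie group with a left-invariant sub-Finsler distance, and let $\gamma$ be a rough geodesic ray. Then there is a linear functional $\ell:E\to\R$ of norm one such that
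\[
\sup_{t\ge0}\big|\ell(\pi(\gamma(t)))-t\big|<\infty .
\]
In particular $\pi\circ\gamma$ is a rough geodesic ray in the normed space $E$.
\end{thm}

For Carnot groups we deduce the form that the theorem of \cite{BC} takes in arbitrary step.

\begin{thm}\label{blowdown}
Let $G$ be a sub-Finsler Carnot group.
\begin{itemize}
\item[i.] If $N$ is strictly convex, then every infinite rough geodesic has exactly one blow-down, and it is a line $t\mapsto\exp(tX)$ with $X\in V$. If $N$ is not strictly convex, this fails for some infinite geodesic.
\item[ii.] If $N$ is Euclidean, then for the control $u$ of any infinite geodesic there is a unit vector $X\in V$ with $\int_\R N(u(t)-X)^2\,dt<\infty$.
\end{itemize}
\end{thm}

Theorem \ref{main} also implies that the rays of a left-invariant Riemannian metric on $G$ are exactly the translates of the one-parameter semigroups orthogonal to $[\g,\g]$; see Proposition \ref{finsler}. The answer to the question about hyperplanes depends on the rank.

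\begin{thm}\label{hyperplane}
\
\begin{itemize}
\item[i.] For every ray $\gamma$ in a sub-Riemannian Carnot group of rank two there is $X\in V$ such that $\pi(\gamma(t))-tX$ converges as $t\to\infty$.
\item[ii.] For every $r\ge3$ there is a sub-Riemannian Carnot group of rank $r$ with two infinite geodesics as follows. The projection of the first is not asymptotic to an affine hyperplane at either end. The projection of the second is not contained in a bounded neighbourhood of any affine subspace of codimension two.
\end{itemize}
\end{thm}

Since Theorem \ref{main} is a coarse statement, one might expect it to hold for word metrics on lattices. It does not.

\begin{thm}\label{lattice}
In the free nilpotent group of step $19$ on $a_1,\dots,a_4$, with the word metric of these generators, there is a geodesic ray in which both $a_3$ and $a_3^{-1}$ occur infinitely often.
\end{thm}

Our approach comes from \cite{BC}, where the argument has two parts. A Pontryagin multiplier with nonzero vertical component confines the geodesic to a cylinder around the centre. A blow-down then shows that the centre is too distorted to carry a curve of unit speed. We keep both parts, but we apply them to the graph $(\gamma(t),t)$ in $G\times\R$, and we take a cylinder around a subgroup $S$ of least possible dimension. The functional $\ell$ plays the role of the multiplier with zero vertical component.

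The main difficulty is to transfer the minimality of the single curve $\gamma$ to all of $S$. We show that any element of $S$ can be produced by cutting and reassembling the curve a bounded number of times. For elements of $[S,S]$ we use the commutator corrections of \cite{LM,HL}. In \cite{HL} these require a curve that spreads out in all horizontal directions of $G$. Inside $S$, with its own abelianization, the corresponding condition always holds. For $S/[S,S]$ we use a cutting argument of Borsuk--Ulam type, as Burago did for periodic metrics \cite{Bur}. Normal and abnormal geodesics are treated alike.

Section 2 collects preliminary facts. Section 3 constructs $S$ and carries out the cutting. In Section 4 we prove Theorem \ref{main} and its consequences. The counterexamples and some final remarks are in Section 5.

\section{Preliminary results on curves and on nilpotent groups}

We begin with two facts about curves in $\R^m$, $m\ge1$.

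\begin{definition}
A continuous curve $a:[0,\infty)\to\R^m$ is \emph{wide} if no nonzero linear functional is bounded along it.
\end{definition}

\begin{proposition}\label{simplex}
Let $a$ be wide, $t\ge0$ and $R>0$. There are times $t\le t_0<\dots<t_m$ such that every vector of Euclidean norm at most $R$ has the form
\[
\sum_{i=1}^m\theta_i\,\big(a(t_i)-a(t_{i-1})\big),\qquad|\theta_i|\le1 .
\]
\end{proposition}

\begin{proof}
Let $C_T$ be the convex hull of $a([t,T])$. The increasing union of the sets $C_T-C_T$ is convex and symmetric, and no nonzero functional is bounded on it. Hence it equals $\R^m$, and for some $T$ the set $C_T-C_T$ contains the ball of radius $2mR$.

Choose $t_0<\dots<t_m$ in $[t,T]$ so that the simplex with vertices $a(t_i)$ has maximal volume. By Cramer's rule the points of $a([t,T])$, and hence those of $C_T$, have barycentric coordinates of modulus at most $1$. If $w$ has norm at most $R$, then $2mw=\sum\beta_ia(t_i)$ with $\sum\beta_i=0$ and $|\beta_i|\le2$. Take $\theta_i=\frac1{2m}\sum_{j\ge i}\beta_j$.
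\end{proof}

The next statement is a version of a theorem of Stromquist and Woodall \cite{SW}. We derive it from the Hobby--Rice theorem \cite{HR}: given $m$ integrable functions on an interval, there is a function with values $\pm1$ and at most $m$ sign changes that is orthogonal to all of them.

\begin{proposition}\label{fraction}
Let $a:[\alpha,\beta]\to\R^m$ be absolutely continuous and let $\theta\in[0,2]$ be a dyadic rational. Then $\theta(a(\beta)-a(\alpha))$ is a sum of at most $m+2$ vectors $a(t')-a(t)$ with $\alpha\le t\le t'\le\beta$.
\end{proposition}

\begin{proof}
Glue the interval into a circle. Call $\theta$ attainable if $\int_A\dot a=\theta(a(\beta)-a(\alpha))$ for a union $A$ of at most $m$ arcs. The number $1$ is attainable. If $\theta$ is attainable, so is $1-\theta$, by passing to the complement.

So is $\theta/2$. Indeed, the Hobby--Rice theorem applied to $\dot a\,\mathbf 1_A$ cuts $A$ into at most $2m+1$ arcs and divides them into two families with equal integrals. One of the families has at most $m$ arcs.

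Hence all dyadic rationals in $[0,1]$ are attainable, each with at most $m+1$ subintervals. For $\theta>1$ we add the whole interval.
\end{proof}

Let $\g^1=\g$ and $\g^{j+1}=[\g,\g^j]$. Choose complements of $\g^{j+1}$ in $\g^j$, and let $Y_j$ be the corresponding components of $Y\in\g$. We use the classical estimate of Guivarc'h \cite{Gui} (see also \cite{Bre}):
\begin{equation}\label{guivarch}
d(e,\exp Y)\le C\big(1+\max_j\|Y_j\|^{1/j}\big).
\end{equation}

\begin{proposition}\label{stable}
For $g\in G$ and $X\in\g$ we have $d(e,g^n)/n\to|\pi(g)|$ as $n\to\infty$, and $d(\exp(tX),g\exp(tX))=o(t)$ as $t\to\infty$.
\end{proposition}

\begin{proof}
If $Z_j\in\g^{j+1}$ for $j\ge0$, then $d(e,\exp\sum_jt^jZ_j)=o(t)$ by \eqref{guivarch}. This applies to $\exp(-tX)\,g\exp(tX)$ and gives the second claim. Next write $g=\exp Y$, and choose $X\in V$ with $\pi(X)=\pi(g)$ and $N(X)=|\pi(g)|$. Since $Y-X\in\g^2$, the Baker--Campbell--Hausdorff formula shows that the same estimate applies to $\exp(-tX)\exp(tY)$. Thus $n|\pi(g)|\le d(e,g^n)\le n|\pi(g)|+o(n)$.
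\end{proof}

We also recall three standard facts about simply connected nilpotent Lie groups. Connected Lie subgroups are closed and simply connected. A subalgebra that projects onto the abelianization is the whole algebra. Every connected subgroup $S$ is the first term of a chain $S=S_0\subset S_1\subset\cdots$ that ends with the whole group, in which $S_i$ is the kernel of a homomorphism $S_{i+1}\to\R$.

\section{A cut-and-paste approach to curves in nilpotent groups}

Let $S$ be a simply connected nilpotent Lie group with Lie algebra $\s$, and let $p:S\to S/[S,S]\cong\R^m$ be the projection. We call a curve $s:[0,\infty)\to S$ \emph{wide} if it is continuous and piecewise smooth, $s(0)=e$, and no nonzero homomorphism $S\to\R$ is bounded along it. In other words, $p\circ s$ is wide. The \emph{increments} of $s$ are the elements $s(t)^{-1}s(t')$ with $t\le t'$. Their inverses do not count as increments.

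\subsection{The thinnest cylinder around a curve}

\begin{proposition}\label{cylinder}
Let $H$ be a simply connected nilpotent Lie group. Let $\Gamma:[0,\infty)\to H$ be a map such that $\Gamma(t)^{-1}\Gamma(t')$ stays in a compact set for $|t-t'|\le1$. Then there are a closed connected subgroup $S\subset H$ and a wide curve $s$ in $S$ such that $s(t)^{-1}\Gamma(t)$ stays in a compact set.
\end{proposition}

\begin{proof}
Consider the closed connected subgroups $S$ for which the image of $\Gamma$ lies in $SB$ for some compact set $B$. The group $H$ is one of them. Take one of least dimension.

Put $s(0)=e$, and for integers $n\ge1$ choose $s(n)\in S$ with $\Gamma(n)\in s(n)B$. The elements $s(n)^{-1}s(n+1)$ are bounded. Interpolating along one-parameter subgroups, we get a curve $s$ in $S$ with $s(t)^{-1}\Gamma(t)$ bounded.

Suppose that a nonzero homomorphism $\chi:S\to\R$ is bounded along $s$. Choose $Y\in\s$ with $\chi(\exp Y)=1$. Then $s(t)\in(\ker\chi)\exp(\chi(s(t))Y)$. So $\ker\chi$ is an admissible subgroup of smaller dimension, a contradiction.
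\end{proof}

\subsection{Reassembling a wide curve}

In this subsection $s$ is a wide curve in $S$, and $U$ is a neighbourhood of $e$ in $S$. We assume $S\ne\{e\}$, since otherwise both statements are trivial. The first one is the correction procedure of \cite{LM,HL}, run along the lower central series of $S$.

\begin{proposition}\label{commutator}
There is an integer $M_0$, depending only on $S$, such that for every $k\in[S,S]$ and $t\ge0$ we can write
\[
k=\prod_{i=1}^{M_0}s(t_i)\,v_i\,s(t_i)^{-1},\qquad t\le t_1\le\dots\le t_{M_0},\quad v_i\in U .
\]
\end{proposition}

\begin{proof}
Suppose that $k\in\exp\s^j$ with $j\ge2$. The bracket induces a bilinear map $\s^{j-1}\times\s/\s^2\to\s^j/\s^{j+1}$ whose image spans the target. Hence the class of $\log k$ is $\sum_{l=1}^m[Y_l,e_l]$, where $Y_l\in\s^{j-1}$ and $(e_l)$ is the standard basis of $\s/\s^2=\R^m$.

Apply Proposition \ref{simplex} to $p\circ s$, and put $\sigma_i=s(t_{i-1})^{-1}s(t_i)$. Each $e_l$ is a combination of the vectors $p(\sigma_i)$ with coefficients of modulus at most $1/R$. So the class of $\log k$ equals $\sum_i[y_i,p(\sigma_i)]$ with $y_i\in\s^{j-1}$, and $\exp(\pm y_i)\in U$ if $R$ is large. Set
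\[
k'=\prod_{i=1}^m\Big(s(t_{i-1})\exp(y_i)s(t_{i-1})^{-1}\cdot s(t_i)\exp(-y_i)s(t_i)^{-1}\Big).
\]
The $i$-th factor is conjugate to $\exp(y_i)\sigma_i\exp(-y_i)\sigma_i^{-1}$. It therefore lies in $\exp\s^j$ and has class $[y_i,p(\sigma_i)]$. Thus $(k')^{-1}k\in\exp\s^{j+1}$. We repeat the argument for this element, with $t_m$ in place of $t$. Each round uses $2m$ conjugates, and the number of rounds is less than the step of $S$.
\end{proof}

\begin{proposition}\label{paste}
There is an integer $M$, depending only on $S$, with the following property. For every $h\in S$ there is $T\ge0$ such that $h\,s(T)$ is a product of at most $M$ factors, each of which is an increment of $s$ or an element of $U$.
\end{proposition}

\begin{proof}
By Proposition \ref{simplex} there are $t_0<\dots<t_m$ such that $p(h)$ is a combination, with coefficients in $[-1,1]$, of the vectors $w_i=p(s(t_i))-p(s(t_{i-1}))$. Approximating the coefficients, we obtain
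\[
p(h)=p(v)+\sum_{i=1}^m\theta_iw_i
\]
with $v\in U$ and dyadic $\theta_i\in[-1,1]$. By Proposition \ref{fraction}, each $(1+\theta_i)w_i$ is the sum of the projections of at most $m+2$ increments. Let $h'$ be the product of $v$, of $s(t_0)$, and of all these increments, in any order. Then $p(h')=p(h)+p(s(t_m))$, so
\[
k:=s(t_m)(h')^{-1}h\in[S,S].
\]
Write $k$ as in Proposition \ref{commutator}, with times $t_m\le t_1'\le\dots\le t'_{M_0}=:T$. Then
\[
h\,s(T)=h'\cdot s(t_m)^{-1}s(t_1')\cdot v_1\cdot s(t_1')^{-1}s(t_2')\cdot v_2\cdots v_{M_0},
\]
which has the required form.
\end{proof}

\section{Proof of the main theorem}

We first prove Theorem \ref{main} and then add assumptions on the norm. After a left translation we may always suppose that $\gamma(0)=e$.

\subsection{$N$ is an arbitrary norm}

\begin{proof}[Proof of Theorem \ref{main}]
On the group $H=G\times\R$ consider the continuous function
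\[
\Phi(g,\tau)=d(e,g)-\tau .
\]
It is subadditive: $\Phi(hh')\le\Phi(h)+\Phi(h')$. In particular, multiplying the argument on either side by an element of a fixed compact set changes $\Phi$ by a bounded amount.

Put $\Gamma(t)=(\gamma(t),t)$. Since $\gamma$ is a rough geodesic, $\Phi(\Gamma(t)^{-1}\Gamma(t'))$ is bounded for $t\le t'$. Closed balls of $d$ are compact, so Proposition \ref{cylinder} applies to $\Gamma$. Let $S$ and $s$ be given by it, and fix a compact neighbourhood $U$ of the identity in $S$. There is a constant $C$ such that $|\Phi|\le C$ on $U$ and on all increments of $s$.

Let $h\in S$, and apply Proposition \ref{paste} to $h^{-1}$. For the resulting $T$ we get
\[
-C\le\Phi(s(T))\le\Phi(h)+\Phi(h^{-1}s(T))\le\Phi(h)+MC .
\]
Thus $\Phi$ is bounded below on the whole subgroup $S$. Applied to the powers of $(g,\tau)\in S$, this reads $n\tau\le d(e,g^n)+(M+1)C$. Dividing by $n$ and using Proposition \ref{stable}, we obtain
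\begin{equation}\label{key}
\tau\le|\pi(g)|\qquad\text{for all }(g,\tau)\in S .
\end{equation}

The image of $S$ under $(g,\tau)\mapsto(\pi(g),\tau)$ is a linear subspace of $E\times\R$. By \eqref{key} it is the graph of a functional of norm at most one on a subspace of $E$. Let $\ell$ be a Hahn--Banach extension to $E$. The homomorphism $(g,\tau)\mapsto\ell(\pi(g))-\tau$ vanishes on $S$, so it is bounded along $\Gamma$. Finally, $|\pi(\gamma(t))|\le t+O(1)$, so $\ell$ has norm exactly one.
\end{proof}

For a geodesic ray with control $u$ the conclusion can be written as
\begin{equation}\label{excess}
\int_0^\infty\big(1-\ell(\pi(u(t)))\big)\,dt<\infty,
\end{equation}
where the integrand is non-negative.

\subsection{$N$ is a strictly convex norm}

\begin{proof}[Proof of Theorem \ref{blowdown}]
Let $N$ be strictly convex and let $\gamma$ be an infinite rough geodesic. Let $\ell$ be given by Theorem \ref{main} for $\gamma|_{[0,\infty)}$. Any limit point $X$ of $\pi(\gamma(t))/t$ as $t\to+\infty$ satisfies $N(X)\le1=\ell(X)$. By strict convexity there is only one such vector, say $X_+$. Likewise $\pi(\gamma(t))/t$ tends to a unit vector $X_-$ as $t\to-\infty$.

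By the Arzel\`a--Ascoli theorem blow-downs exist, and each of them is a geodesic $\sigma$ with $\sigma(0)=e$. A geodesic is horizontal, and so it is determined by its projection. Hence
\[
\sigma(t)=\exp(tX_\pm)\qquad\text{for }\pm t\ge0,
\]
which proves uniqueness. We now use \cite[Corollary 1.4]{HL}: in a sub-Finsler Carnot group of step $\nu$, every $(\nu-1)$ times iterated tangent of a geodesic projects to a geodesic of $(V,N)$. The curve $\sigma$ is its own tangent at $0$, so $\pi\circ\sigma$ is a geodesic. Strict convexity gives $X_+=X_-$.

If $N$ is not strictly convex, take distinct $X_\pm$ such that the segment between them lies on the unit sphere. The curve $\sigma$ defined by the same formula has unit speed and projects to a geodesic, so it is a geodesic. It is its own blow-down and is not a line. This proves i.

If $N$ is Euclidean, then $\ell=\langle X_+,\cdot\rangle$ and $1-\ell(u)=\frac12N(u-X_+)^2$. So ii follows from \eqref{excess}, applied at both ends, and from $X_+=X_-$.
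\end{proof}

When $V=\g$ the statement of \cite{BC} holds exactly, in every step, and so does its application to embeddings. For Riemannian metrics, compare \cite{Wal} on rays in step two and \cite{Wolf} on surjective isometries.

\begin{proposition}\label{finsler}
Let $V=\g$, and let $N$ be strictly convex and differentiable away from $0$.
\begin{itemize}
\item[a.] The rays of $G$ are exactly the curves $t\mapsto g\exp(tX)$ with $N(X)=|\pi(X)|=1$.
\item[b.] Let $G'$ be any simply connected nilpotent Lie group with a left-invariant sub-Finsler distance. Every isometric embedding $F:G'\to G$ with $F(e)=e$ is a homomorphism.
\end{itemize}
\end{proposition}

\begin{proof}
The curves in a are geodesics, because $\pi$ is $1$-Lipschitz. Conversely, let $\gamma$ be a ray. Since $V=\g$ there are no abnormal extremals, and the Pontryagin Maximum Principle \cite{AgSa} on $[0,T]$ gives $\lambda\in\g^*$ with
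\[
\lambda\circ\Ad_{\gamma(t)}=dN(u(t))\qquad\text{for a.e. }t\in[0,T].
\]
As in \cite{BC}, this identity shows that $\lambda$ does not depend on $T$. Let $X$ be the unique unit vector with $\ell(\pi(X))=1$, so that $dN(X)=\ell\circ\pi$. By \eqref{excess} there are times $t_n$, at which the identity holds, with $u(t_n)\to X$. Hence $\lambda\circ\Ad_{\gamma(t_n)}\to\ell\circ\pi$.

Let $j$ be maximal with $\lambda|_{\g^j}\ne0$. On $\g^j$ the covector $\lambda\circ\Ad_{\gamma(t)}$ is independent of $t$. Since $\ell\circ\pi$ vanishes on $\g^2$, we must have $j=1$. Thus $dN(u(t))=dN(X)$, and so $u=X$, almost everywhere.

For b we argue as in \cite{BFS}. Let $X'$ be a horizontal unit vector of $G'$ whose projection has norm one. Each $t\mapsto g\exp(tX')$ is an infinite geodesic, so a gives $F(g\exp(tX'))=F(g)\exp(tX_g)$ for all $t\in\R$. By Proposition \ref{stable} these lines diverge sublinearly from one another. Hence $\pi(X_g)$ does not depend on $g$. Neither does $X_g$, which is its unique lift of least norm. So $F(gh)=F(g)F(h)$ for all $h=\exp(tX')$, and these elements generate $G'$.
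\end{proof}

\subsection{$N$ is a Euclidean norm and the rank is two}

\begin{proof}[Proof of Theorem \ref{hyperplane}.i]
Let $X,Y$ be an orthonormal basis of $V$ with $\ell=\langle X,\cdot\rangle$. Write $\pi(\gamma(t))=x(t)X+y(t)Y$. By \eqref{excess}, $x(t)-t$ converges and $u-X\in L^2(0,\infty)$. We must show that $y$ converges.

Apply Proposition \ref{cylinder} to $\gamma$ itself. Then $c(t)=s(t)^{-1}\gamma(t)$ lies in a compact set $B$. We claim that
\begin{equation}\label{quotient}
d(e,k\gamma(t))\ge t\qquad\text{for all }k\in[S,S],\ t\ge0 .
\end{equation}
Given $\varepsilon>0$, use Proposition \ref{commutator} with a small $U$ to write
\[
k^{-1}=\prod_i\gamma(t_i)v_i'\gamma(t_i)^{-1},\qquad v'_i=c(t_i)^{-1}v_ic(t_i),\quad\sum_id(e,v_i')<\varepsilon,
\]
where $t\le t_1\le\dots\le t_{M_0}=:T$. Then $d(k\gamma(t),\gamma(T))\le T-t+\varepsilon$. Since $d(e,\gamma(T))=T$, the claim follows.

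Suppose that $y$ is unbounded. As $y(t)=o(t)$, the curve $\pi\circ\gamma$ is wide. Hence $\pi(S)=V$ and $S=G$. Now \eqref{quotient} gives $|\pi(\gamma(t))|=t$ for all $t$, so $y\equiv0$, a contradiction.

Suppose next that $y$ is bounded but does not converge. Its limit values then fill a nontrivial interval $J$. Let $\fa=\R X+[\g,\g]$. Since $s$ is wide and $y$ is bounded, $\s\subset\fa$. We show that $\s=\fa$.

For $b\in J$ choose $t_n\to\infty$ with $y(t_n)\to b$ and $c(t_n)\to c_b$. Then $c_b\in\exp(\fa)\exp(bY)$. Because $u-X\in L^2$, we have $\gamma(t_n)^{-1}\gamma(t_n+t)\to\exp(tX)$. The elements $c(t_n)\gamma(t_n)^{-1}\gamma(t_n+t)$ lie in the closed set $SB$, and therefore
\[
\exp(t\Ad_{c_b}X)\in SBc_b^{-1}\qquad\text{for all }t\ge0 .
\]
Take a chain $S=S_0\subset S_1\subset\cdots$ as in Section 2. If this one-parameter semigroup lies in $S_{i+1}$, then the homomorphism with kernel $S_i$ is bounded on it, so it lies in $S_i$. Descending the chain, we get $\Ad_{c_b}X\in\s$.

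The Lie algebra $\fa$ is generated by the vectors $(\ad Y)^jX$, $j\ge0$. Moreover
\[
\Ad_{c_b}X\equiv\sum_j\frac{b^j}{j!}(\ad Y)^jX\pmod{[\fa,\fa]} .
\]
As $b$ runs through $J$, these classes span $\fa/[\fa,\fa]$. Hence $\s=\fa$.

Modulo the normal subgroup $[S,S]=\exp[\fa,\fa]$, the endpoint of a horizontal curve with control $\dot xX+\dot yY$ on $[0,T]$ is
\[
\exp\Big(\int_0^T\dot x(t)\,e^{y(t)\ad Y}X\,dt\Big)\exp(y(T)Y).
\]
It does not change if we add to $\dot x$ a function orthogonal to $1,y,\dots,y^{\nu-1}$, where $\nu$ is the step. By \eqref{quotient} and the Cauchy--Schwarz inequality, such a change cannot decrease $\int_0^T(\dot x^2+\dot y^2)$. Thus $\dot x=P(y)$ on $[0,T]$ for a polynomial $P$. For large $T$ the function $y$ is not constant on $[0,T]$, so $P$ does not depend on $T$.

On $[t_n,t_n+1]$ the mean of $\dot x$ tends to $1$, while $y$ tends uniformly to $b$. Hence $P=1$ on $J$. So $P\equiv1$ and $\dot y\equiv0$, a contradiction.
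\end{proof}

\section{Examples and final remarks}

Both constructions below rely on the following classical fact \cite{Chen}. If two paths in $\R^r$ start at the same point and their lifts to the free nilpotent group of step $\nu$ have the same endpoint, then their iterated integrals of order at most $\nu$ agree.

\subsection{Infinite geodesics with no asymptotic hyperplane}

We use the integral of a square to force a curve to follow a vector field. This device goes back to Liu and Sussmann \cite{LS}; see also \cite{CJM,CLN}. A peak estimate like the one below is used in \cite{CLN}.

Write the points of $\R^r$ as $(x,\xi)\in\R\times\R^{r-1}$. For small $\delta>0$ let $f:\R^{r-1}\to\R$ and $W:\R^{r-1}\to\R^{r-1}$ be polynomial maps, depending on $\delta$, such that
\begin{equation}\label{hyp}
|\nabla f|\lesssim1+|f|\ \text{ everywhere},\qquad|W|\lesssim|f|\ \text{ and }\ |DW|\lesssim1\ \text{ on }\{|f|\le1\}.
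\end{equation}
Norms are Euclidean here, and implicit constants do not depend on $\delta$. Consider the unit vector field
\[
\tau=\frac{(1-|W|^2,\ 2W)}{1+|W|^2}.
\]

\begin{proposition}\label{ode}
Let $\zeta:\R\to\R^r$ be an integral curve of $\tau$ along which $|f|\le\delta$ and $\int_\R f^2\,dt\lesssim\delta$. If $\delta$ is small and $\nu$ is large, then the horizontal lift of $\zeta$ to the free sub-Riemannian Carnot group of rank $r$ and step $\nu$ is an infinite geodesic.
\end{proposition}

\begin{proof}
Take an arc of $\zeta$ of length $L_0$. Let $(x,\xi):[0,L]\to\R^r$ be a unit speed curve with $L\le L_0$ whose lift has the same endpoints as the lift of the arc. Put
\[
P(t)=\int_0^t\big((1-|W|^2)\,d\xi-2W\,dx\big).
\]
Along $\zeta$ the analogous function vanishes identically, $dx+W\cdot d\xi=dt$, and $1-\dot x\lesssim f^2$. If $\nu$ is large in terms of the degrees of $f$ and $W$, the equality of iterated integrals gives
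\begin{gather*}
P(L)=0,\qquad\int|P|^2dx=0,\qquad\int(dx+W\cdot d\xi)=L_0,\\
\int f^2dx\lesssim\delta,\qquad\tfrac12\int|\dot\xi|^2dt\le\int(1-\dot x)\,dt\lesssim\delta .
\end{gather*}
Let $A=\{\dot x<1/2\}$, so that $|A|\lesssim\delta$. For every continuous $\varphi\ge0$,
\begin{equation}\label{back}
\int\varphi\,dt\le2\int\varphi\,dx+3|A|\max\varphi .
\end{equation}

Let $\mu=\max|f|$ along the competitor. If $\mu\ge2\delta$, then $|f|$ rises from $\mu/2$ to $\mu$, and by \eqref{hyp} this takes time $\gtrsim\mu/(1+\mu)$. Hence \eqref{back} gives
\[
\frac{\mu^3}{1+\mu}\lesssim\int f^2dt\lesssim\delta(1+\mu^2).
\]
So for small $\delta$ we have in any case $\mu\lesssim\delta^{1/3}$ and $\int f^2dt\lesssim\delta$. In particular, the first component of $\tau$ is at least $3/4$ along the competitor. The quantity
\[
D:=L-\int\tau\cdot(\dot x,\dot\xi)\,dt=\frac12\int\big|(\dot x,\dot\xi)-\tau\big|^2dt
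\]
therefore satisfies $|A|\lesssim D\lesssim\delta$.

The function $P$ has Lipschitz constant $\lesssim1$ and vanishes at $0$. By \eqref{back},
\[
\max|P|^3\lesssim\int|P|^2dt\lesssim D\max|P|^2,
\]
whence $\int|P|^2dt\lesssim D^3$. With $\omega=W/(1+|W|^2)$ we have the identity $\tau\cdot(dx,d\xi)=dx+W\cdot d\xi+\omega\cdot dP$. Integrating by parts and using $|\dot\omega|\lesssim|\dot\xi|$, we conclude that
\[
L=D+L_0-\int P\cdot d\omega\ \ge\ L_0+D-C\delta^{1/2}D^{3/2}\ \ge\ L_0 .
\]
None of the constants depends on the arc.
\end{proof}

The next two examples prove Theorem \ref{hyperplane}.ii.

\begin{example}[no asymptotic hyperplane]
Let $\xi=(z,\eta)\in\mathbb C\times\R^{r-3}$, and set
\begin{gather*}
\rho=|z|^2-1,\qquad f=\rho^2-\delta^2,\qquad Q(z)=(\operatorname{Re}z^2,\dots,\operatorname{Re}z^{r-2}),\\
W_0=f\,(f+i)\,z,\qquad W=(W_0,\ DQ(z)W_0).
\end{gather*}
\end{example}

Condition \eqref{hyp} holds. Take the integral curve through $z=1$, $\eta=Q(1)$. It stays in $\{|\rho|<\delta\}$ and satisfies $\eta=Q(z)$. With $\vartheta=\arg z$,
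\[
\dot\rho=\frac{4f^2|z|^2}{1+|W|^2},\qquad\dot\vartheta=\frac{2f}{1+|W|^2}.
\]
Thus $\rho$ increases from $-\delta$ to $\delta$, $\int f^2dt\lesssim\delta$, and Proposition \ref{ode} applies. The derivative $d\vartheta/d\rho=1/(2f|z|^2)$ is not integrable at $\rho=\pm\delta$, so $z$ spirals towards a circle at each end.

Suppose that a linear functional converges along one end. It does not involve $x$, because $\xi$ is bounded and $x$ is not. It is then constant on the curve $(z,Q(z))$ over the limit circle. The functions $1,\sin\vartheta,\cos\vartheta,\cos2\vartheta,\dots,\cos(r-2)\vartheta$ are linearly independent, so the functional is zero.

\begin{example}[only one bounded direction]
Let $n=r-2$ and $\xi=(\rho,\eta_1,\dots,\eta_n)$, and set
\[
q=\rho^2-\delta^2,\qquad f=q^n,\qquad W=(q^{2n},q^{2n-1},\dots,q^n).
\]
\end{example}

Again \eqref{hyp} holds. Along the integral curve through the origin, $\dot\rho$ is comparable to $f^2$ and $\rho$ increases from $-\delta$ to $\delta$. So Proposition \ref{ode} applies. We have $d\eta_j/d\rho=q^{-j}$ and $dx/d\rho=(1-|W|^2)/(2q^{2n})$. These functions have poles of distinct orders at $\rho=\delta$. Hence the only linear functionals bounded along the curve are the multiples of $\rho$.

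\subsection{A geodesic ray in a lattice}

The proof of Theorem \ref{main} uses elements of a subgroup that may be irrational, and a lattice need not contain any of them. The next construction exploits this. Rays that follow an irrational line and minimize a quadratic integral were used in the Cartan group by Bodart and Tashiro \cite{BT}.

\begin{proof}[Proof of Theorem \ref{lattice}]
A word in $a_1^{\pm1},\dots,a_4^{\pm1}$ defines a lattice path from the origin in $\R^4$. We denote the coordinates by $(\xi,x)$, where $\xi=(u,v,w)$. Fix algebraically independent numbers $\theta\in(0,1)$ and $\omega\in(0,\frac1{10})$, with $\theta$ badly approximable. Put
\[
L(\xi)=v-\theta u+\omega w,
\]
and let $\lfloor\cdot\rceil$ denote the nearest integer.

\emph{The ray.} We choose points $\xi_n=(u_n,\lfloor\theta u_n\rceil,w_n)$, with $w_n=1$ for odd $n$ and $w_n=0$ for even $n$, starting from $u_1=0$. Given $\xi_n$, take $\varepsilon_n\le\varepsilon_{n-1}/10$, where $\varepsilon_0=1/10$, such that $T_n=\varepsilon_n^{-5}$ is an even integer. Then take $u_{n+1}$ with
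\[
2u_n<u_{n+1}\le\varepsilon_n^{-2},\qquad L(\xi_{n+1})-L(\xi_n)\in[\varepsilon_n,2\varepsilon_n].
\]
This is possible for small $\varepsilon_n$, because any $C/\varepsilon$ consecutive multiples of $\theta$ meet every interval of length $\varepsilon$ modulo $1$.

Below, $C_n$ denotes constants that depend only on $\theta$, $\omega$, $\xi_1,\dots,\xi_n$ and $T_1,\dots,T_{n-1}$. We take $\varepsilon_n$ small in terms of these constants.

Let $\alpha=\lim L(\xi_n)$, so that $\varepsilon_n\le\alpha-L(\xi_n)\le3\varepsilon_n$. The ray moves in the $(u,v)$-plane with the letters $a_1,a_2$, and it passes from $u$ to $u+1$ at height $v=\lfloor\theta u\rceil$. On reaching $(u_n,\lfloor\theta u_n\rceil)$, it uses one letter $a_3^{\pm1}$ to arrive at $\xi_n$ and then reads $a_4^{T_n}$.

Along any path define
\[
I(t)=\int_0^t(L-\alpha)^8dx,\qquad\text{and let}\quad\beta=\sum_{n}T_n(L(\xi_n)-\alpha)^8 .
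\]
On the $n$-th block of the ray we have $|I-\beta|\le C\varepsilon_n^3$. Hence $I$ and $\int(I-\beta)^2dx$ are bounded along the ray by an absolute constant. Both are combinations of iterated integrals of order at most $19$.

\emph{The induction.} Suppose that the prefix ending with the block $a_4^{T_K}$ equals a shorter word in the group. From now on we work on the path of this shorter word. Let $b$ be its number of letters $a_1^{-1},a_2^{-1},a_4^{-1}$, and $c$ its number of letters $a_3^{\pm1}$. Then
\begin{equation}\label{budget}
2b+c\le K-1 .
\end{equation}
We shall find times $t_1<\dots<t_K$ such that $\xi(t_n)=\xi_n$ and
\begin{equation}\label{moments}
\int_0^{t_n}(\xi-\xi_n)^\mu\,dx=\sum_{i<n}T_i(\xi_i-\xi_n)^\mu\qquad\text{for all multi-indices with }6\le|\mu|\le8 .
\end{equation}
Since the $w_n$ alternate, this gives $c\ge K$ and contradicts \eqref{budget}.

For $t_K$ we take the final time. Assume that $t_{n+1},\dots,t_K$ have been found. They account for $K-n-1$ letters $a_3^{\pm1}$. So \eqref{budget} gives $b\le n$, and $|w|\le n+1$ on the whole path.

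\emph{Step 1: the path stays in a strip.} Give the edge from $u$ to $u+1$ at height $v$ the weight $(v-\theta u)^2-(\lfloor\theta u\rceil-\theta u)^2\ge0$. The signed sum of the weights is determined by iterated integrals and by the final value of $u$. It vanishes for the ray, and therefore also for our path. If $R=\max|v-\theta u|$, the edges traversed forwards thus have total weight at most $nR^2$.

The function $v-\theta u$ starts and ends in $[-\frac12,\frac12]$. For large $R$ it must descend through all of $[R/2,R]$ or of $[-R,-R/2]$. It decreases only along the letters $a_1$ and the at most $n$ letters $a_2^{-1}$, each time by at most $1$. So at least $R/2-n-2$ forward edges have weight at least $(R/2-1)^2-1$. Hence $R\le C_n$, and $|L-\alpha|\le C_n$ on the whole path.

At most $n$ letters $a_4^{-1}$ occur. Comparing with the ray, we obtain first a bound for $\int(L-\alpha)^8|dx|$, then one for $|I|$, and finally
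\begin{equation}\label{walls}
\int(L-\alpha)^8|dx|+\int(I-\beta)^2|dx|\le C_n .
\end{equation}

\emph{Step 2: the path stays at $\xi_n$ for a long time.} Put
\[
U=u_{n+1},\qquad g=(u-U)^6,\qquad f=g\,|\xi-\xi_n|^2 .
\]
Both $f$ and $g$ are combinations of the monomials in \eqref{moments} with index $n+1$. Before $t_{n+1}$ we have $|\xi|\le C_nU$. Since $f(\xi_n)=0$ and $b\le n$,
\[
\int_0^{t_{n+1}}f\,|dx|\le C_nU^8,\qquad\int_0^{t_{n+1}}g\,dx\ge T_n(U-u_n)^6 .
\]
At lattice points other than $\xi_n$ we have $g\le f$. Hence at least $T_n-C_nU^2\ge T_n/2$ letters $a_4^{\pm1}$ are read at $\xi_n$ before $t_{n+1}$. By \eqref{walls}, during the first $T_n/2$ of them there is a time $t_n$ with
\begin{equation}\label{close}
|I(t_n)-\beta|\le C_nT_n^{-1/2}=C_n\varepsilon_n^{5/2}.
\end{equation}

\emph{Step 3: the moments agree exactly.} Before $t_n$ the point $\xi$ stays in a ball of radius $C_n$. Since $L$ is injective on $\Z^3$, we have $|L-\alpha|\ge1/C_n$ at all lattice points of this ball other than $\xi_n$. By \eqref{walls}, at most $C_n$ letters $a_4^{\pm1}$ are read away from $\xi_n$ before $t_n$. Let
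\[
D_j=\int_0^{t_n}L(\xi-\xi_n)^j\,dx-\sum_{i<n}T_i\,L(\xi_i-\xi_n)^j .
\]
For $1\le j\le8$ the number $D_j$ lies in a finite set that does not depend on $\varepsilon_n$. Thus $D_j=0$ or $1/C_n\le|D_j|\le C_n$. Also $|D_0|\le C_nT_n$.

Put $\varepsilon=L(\xi_n)-\alpha$, so that $\varepsilon_n\le|\varepsilon|\le3\varepsilon_n$ and $L-\alpha=L(\xi-\xi_n)+\varepsilon$. The terms of $\beta$ with index at least $n$ sum to $O(\varepsilon_n^3)$. Expanding the eighth powers in \eqref{close}, we get
\[
|D_8+8\varepsilon D_7+28\varepsilon^2D_6|\le C_n\varepsilon_n^{5/2}.
\]
This forces in turn $D_8=0$, $D_7=0$ and $D_6=0$. Each $D_j$ is a polynomial in $\theta,\omega$. Up to nonzero factors, its coefficients are the integer differences between the two sides of \eqref{moments} with $|\mu|=j$. Algebraic independence now gives \eqref{moments} and completes the induction.
\end{proof}

\begin{remark}
Let $\ell$ be any $1$-Lipschitz homomorphism from this lattice to $\R$. Along the ray, $t-\ell(\gamma(t))$ is non-decreasing, and each pair of letters $a_3,a_3^{-1}$ adds $2$ to it. So the conclusion of Theorem \ref{main} fails. In this example the error grows very slowly. We do not know whether, for word metrics on nilpotent groups, the conclusion always holds with an error $o(t)$.
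\end{remark}

\begin{remark}
The bound in Theorem \ref{main} must depend on the ray, as one sees by dilating any of the geodesics of Theorem \ref{hyperplane}.ii. On the other hand, by \eqref{excess} a ray with periodic control in a sub-Riemannian nilpotent group has constant control. For jet spaces this was shown in \cite{BM}.
\end{remark}

\end{document}
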